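\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\innerheader}{}
\newtheorem*{inner}{\innerheader}
\newenvironment{namedtheorem}[1]{\renewcommand\innerheader{#1}\begin{inner}}{\end{inner}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\mm}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
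\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\smallskip\noindent$\square$ \textit{#1}}

\title{Weak mixing for area preserving flows on surfaces:\\ all ergodic measures and the optimal class of saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a smooth area-preserving flow on a closed surface with at least one fixed point. We prove that if its saddles satisfy a {\L}ojasiewicz inequality, then every ergodic invariant probability measure is either periodic or weakly mixing. The measure may be singular with respect to the area, and non-isolated analytic fixed points are allowed. We also prove that the condition on the saddles is optimal: every Taylor series violating it occurs at the only degenerate fixed point of a smooth flow that is ergodic, but not weakly mixing, on a quasi-minimal component.
\end{abstract}

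\tableofcontents

\section{Introduction}

Let $\mm$ be a closed, connected, orientable surface with a smooth area form $\omega$, and let $(\phi_t)$ be a $C^\infty$ flow preserving $\omega$. If $X$ is its vector field, the form $\eta=\omega(X,\cdot)$ is closed, and its local primitives $H$ are called \emph{local Hamiltonians}. When $X$ has no zeros, $\mm$ is a torus and the existence of eigenfunctions depends on arithmetic. For a Diophantine rotation number the flow is conjugate to a linear one (Kolmogorov, \cite{Kol}), while for a Liouville one it can be weakly mixing (Shklover, \cite{Shk}).

Fixed points slow down the trajectories passing near them, and the resulting shear works against eigenfunctions. Kochergin, \cite{Koch1}, obtained mixing from degenerate saddles, and Sinai and Khanin, \cite{KS}, obtained it from saddle loops. Fr\k{a}czek and Lema\'nczyk, \cite{FL}, constructed flows in higher genus that are weakly mixing but not mixing. Ulcigrai, \cite{Ulc,Ulc1}, proved that this behavior is typical for minimal flows with non-degenerate saddles.

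Recently Kanigowski, Okunev and Zelada, \cite{KOZ}, removed all arithmetic assumptions. They consider flows with a finite non-empty set of fixed points that are analytic, in suitable area-preserving coordinates, near every saddle (a fixed point which is not a local extremum of $H$). They prove weak mixing with respect to the area on every quasi-minimal component on which the area is ergodic.\footnote{Ergodicity appears in Theorem A$'$ of \cite{KOZ} and should be understood in their Theorem A as well. It does not follow from quasi-minimality, see \cite{KN,Kea}.}

Their theorem leaves two questions. The first is whether analyticity can be dropped, and if not, what the right condition on the saddles is. The second concerns the other invariant measures. The Poincar\'e map is an interval exchange transformation (IET), and a minimal IET can have ergodic measures that are singular, \cite{KN,Kea}, and even of Hausdorff dimension zero, \cite{Ch}. The proof in \cite{KOZ} rests on the distribution modulo one of a convex function with respect to Lebesgue measure, so it does not apply to such measures. In this paper we answer both questions.

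We call a fixed point $p$ \emph{tame} if at least one of the following holds.
\begin{enumerate}
\item[(T1)] There are $c,N>0$ such that near $p$ one has the \emph{{\L}ojasiewicz inequality}
\begin{equation}\label{e:Loj}
|\nabla H(z)|\ge c\,\dist(z,p)^N .
\end{equation}
\item[(T2)] In some smooth chart at $p$, not necessarily area-preserving, $H$ is a non-constant analytic function. Here $p$ need not be an isolated fixed point.
\item[(T3)] $p$ is an isolated fixed point and a local extremum of $H$.
\end{enumerate}
Inequality \eqref{e:Loj} depends only on the Taylor series of $H$ at $p$, so it makes sense for formal power series. It holds at every critical point of finite multiplicity and at every isolated critical point of an analytic function.

\begin{namedtheorem}{Theorem A}
Suppose that a $C^\infty$ area-preserving flow on $\mm$ has a fixed point and that all its fixed points are tame. Then it is weakly mixing with respect to every ergodic invariant probability measure that is not carried by a periodic orbit.
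\end{namedtheorem}

\noindent This contains the theorem of \cite{KOZ}. For singular measures it appears to be new even when all saddles are non-degenerate. It also shows, with no hypothesis on the fixed points, that every ergodic measure of a real-analytic area-preserving flow in genus $\ge2$ is periodic or weakly mixing.

Our second result shows that the theorem of \cite{KOZ} is false for general $C^\infty$ flows. In fact, it fails as soon as \eqref{e:Loj} does.

\begin{namedtheorem}{Theorem B}
Let $\widehat H\in\R[[z_1,z_2]]$ be any formal series without constant and linear terms that does not satisfy \eqref{e:Loj}. Let $s\ne0$ and let $\mm$ have genus $\ge1$. Then there are an area form on $\mm$ and a $C^\infty$ flow preserving it, with finitely many fixed points, such that:
\begin{enumerate}
\item at one fixed point the local Hamiltonian has Taylor series $\widehat H$ in area-preserving coordinates, and all other fixed points are non-degenerate;
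\item the flow has a quasi-minimal component on which it is ergodic with respect to the area and has the eigenvalue $s$.
\end{enumerate}
\end{namedtheorem}

\noindent For example one can take $\widehat H=z_2^2$, so weak mixing can fail even if $X$ has a non-zero linear part at every fixed point. Theorem B does not say that every flow with such a saddle has an eigenvalue. Together with Theorem A, it determines which Taylor series force weak mixing.

\begin{corollary}
For a formal series $\widehat H$ without constant and linear terms, the following are equivalent.
\begin{enumerate}
\item $\widehat H$ satisfies \eqref{e:Loj}.
\item Every $C^\infty$ area-preserving flow with a finite non-empty set of fixed points, each non-degenerate or with Taylor series $\widehat H$, is weakly mixing on all its ergodic quasi-minimal components.
\end{enumerate}
\end{corollary}

We deduce Theorem A from a result on special flows. Let $\T=\R/\Z$ and let $\cA\subset\T$ be finite and non-empty. By an \emph{IET with singular set $\cA$} we mean an injective map $T:\T\setminus\cA\to\T$ which is a rotation on each component of its domain. Put $d(x)=\dist(x,\cA)$.

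\begin{namedtheorem}{Theorem A$'$}
Let $T$ be an IET with singular set $\cA$ and let $f>0$ be smooth on $\T\setminus\cA$. Suppose that there are a continuous function $W$ on $\T\setminus \cA$ and positive constants $C,C_k$ such that:
\begin{enumerate}
\item[(i)] $1\le W\le C(1+f)$, and $W(y)\le CW(x)$ whenever $|x-y|\le d(x)/2$;
\item[(ii)] for every even $k\ge2$, the $k$-th derivative of $f$ satisfies
\[
C_k^{-1}\,W d^{-k}-C_k\le f^{(k)}\le C_k\,W d^{-k}.
\]
\end{enumerate}
Then for every non-atomic ergodic $T$-invariant probability measure $\mu$ with $f\in L^1(\mu)$, the special flow over $(T,\mu)$ under $f$ is weakly mixing.
\end{namedtheorem}

\begin{remark}
Logarithmic singularities correspond to $W=1$ and power singularities to $W=d^{-\gamma}$. The type may differ from one point of $\cA$ to another, and between the two sides of a point.
\end{remark}

\paragraph{Outline of the proofs.}
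Sections \ref{s:sing} and \ref{s:rep} reduce Theorem A to Theorem A$'$. As in \cite{KOZ}, the tool is resolution of singularities, which we apply to the Taylor series of $H$.

Theorem A$'$ is proved in Sections \ref{s:scales} and \ref{s:Aprime}. An eigenfunction with eigenvalue $s$ makes $sF$ almost constant modulo one on most of a short interval, where $F$ is a Birkhoff sum of $f$. A singular measure could be concentrated near the points where this happens, so convexity of $F$ gives no contradiction. Instead we take a finite difference of $F$ of high order $k$, whose increments $u_1,\dots,u_k$ are displacements of powers of $T$ and therefore preserve $\mu$. This difference is comparable to $u_1\cdots u_kF^{(k)}$, and we need it to be small but bounded away from zero. We show that the logarithms of the available increments have positive density, using that all displacements lie in a group of finite rank. A lemma of Schnirelmann type then lets us prescribe $|u_1\cdots u_k|$ up to a bounded factor.

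Theorem B is proved in Section \ref{s:B}. If \eqref{e:Loj} fails, then $\widehat H$ has a formal curve of critical points. A flat perturbation opens this curve into a thin sector, whose passing time can be prescribed as in Abel's tautochrone problem. We make this time close to a staircase with steps in $s^{-1}\Z$, and arrange that the quasi-minimal component sees no other sector of the saddle.

\section{Background on interval exchange transformations}\label{s:iet}

Let $T$ be an IET with singular set $\cA$ and let $\mu$ be a non-atomic ergodic invariant probability measure. We discard the $\mu$-null set of points that are periodic or have an undefined iterate. We write $|x-y|$ for the distance on $\T$, and $|S|$ for the Lebesgue measure of a set $S$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

Recall that $s\in\R$ is an eigenvalue of the special flow under $f$ if and only if
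\begin{equation}\label{e:eigen}
\psi(Tx)=e^{2\pi i s f(x)}\psi(x)\qquad \mu\text{-a.e.}
\end{equation}
for some measurable $\psi$ with $|\psi|=1$. The special flow is ergodic, and it is weakly mixing if and only if no $s\neq 0$ is an eigenvalue.

Let $\cA_n$ be the set where $T^n$ or $T^{-n}$ is undefined, so that $\#\cA_n\le2n\,\#\cA$. On each component of $\T\setminus\cA_n$, every $T^m$ with $|m|\le n$ is a rotation. Set
\[
d_n(x)=\dist(x,\cA_n)=\min_{-n\le m<n}d(T^mx),\qquad
\rho_n(x)=\min_{0<|m|\le n}|T^mx-x|.
\]
Both are non-increasing in $n$, and $\rho_n$ is constant on each component of $\T\setminus\cA_n$.

The proof of the next lemma uses the choice of inducing intervals from \cite[Section 6]{KOZ}.

\begin{lemma}\label{l:nonint}
For $\mu$-a.e.\ $x$ we have $\frac1n\sum_{-n\le m<n}d(T^mx)^{-2}\to\infty$. In particular $d_n(x)\to0$.
\end{lemma}

\begin{proof}
Let $I_n$ be the component of the domain of $T^{-n}$ containing $x$. We first check that $|I_n|\to0$ almost surely. Let $U$ be the interior of the set where all negative powers of $T$ are defined. The map $T^{-1}$ sends each component of $U$ into a component of $U$ by a rotation. By recurrence for Lebesgue measure, some power sends the component into itself, and so is the identity on it. Thus $U$ consists of periodic points. If $|I_n|\not\to0$, then $x$ lies in the closure of a component of $U$, and such $x$ form a $\mu$-null set.

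Let $q$ be the first return time of $x$ to $I_n$. Almost surely it is finite and tends to infinity with $n$. Let $I\subset I_n$ be the maximal arc containing $x$ on which $T^q$ is defined. For $0<m\le q$ the arc $T^mI$ lies in the domain of $T^{-n}$, so it is contained in $I_n$ or disjoint from it. It is therefore disjoint from $I_n$ for $m<q$ and contained in $I_n$ for $m=q$. Hence $I,\dots,T^{q-1}I$ are disjoint and $|I|\le1/q$. Also $I\ne I_n$, since otherwise $T^qx=x$. So $I$ has an endpoint in $\cA_q$, and $d_q(x)\le1/q$.

Consequently the averages in the statement are unbounded. By the ergodic theorem, $\int d^{-2}\,d\mu=\infty$ and the averages tend to infinity.
\end{proof}

\section{Singularities of area-preserving flows}\label{s:sing}

\subsection{Resolution of singularities}

We use the embedded resolution of plane curves in the following form.

\begin{theorem}[\cite{Hir}, see also {\cite[Tag 0BIC]{Stacks}}]\label{t:res}
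Let $\widehat H\ne0$ be a real formal series in two variables without constant term. There is a composition $\pi$ of finitely many (at least one) blow-ups of points over the origin with the following property. At each point of $\cE=\pi^{-1}(0)$ there are formal coordinates $(u,v)$ in which $\cE$ is $\{u=0\}$ or $\{uv=0\}$, and $\widehat H\circ\pi$ is a unit times $u^av^b$ with $a\ge1$, $b\ge0$. If $\widehat H$ converges, the coordinates can be taken analytic.
\end{theorem}

The map $\pi$ is proper and analytic, and it is a diffeomorphism off $\cE$. Its Jacobian is locally a unit times a monomial in the equations of the components of $\cE$.

\begin{lemma}\label{l:types}
Let $H$ be a smooth germ with Taylor series $\widehat H$ as above. Every point of $\cE$ is the center of smooth coordinates $(u,v)$ of one of two types.
\begin{enumerate}
\item[(I)] $H\circ\pi=\pm u^av^b$, where either $\cE=\{uv=0\}$, or $\cE=\{u=0\}$ and $b\le1$.
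\item[(II)] $H\circ\pi=\pm u^a(v^k+R)$, where $\cE=\{u=0\}$, $k\ge2$, and $R$ is flat at the center.
\end{enumerate}
There are finitely many points of type (II), and \eqref{e:Loj} holds if and only if there are none.
\end{lemma}

\begin{proof}
Compare $H$ and $\widehat H$ with a Taylor polynomial of high degree. The remainders, composed with $\pi$, vanish to high order along $\cE$. So the powers of the equations of $\cE$ that divide $\widehat H\circ\pi$ also divide the smooth function $H\circ\pi$. If the quotient does not vanish, we absorb it into $u$ and get type (I). Otherwise $\cE=\{u=0\}$, and the Taylor series of the quotient is $\pm\hat v^k$ for a formal coordinate $\hat v$ complementary to $u$. By Borel's lemma the quotient is $\pm(v^k+R)$ with $v$ smooth and $R$ flat. If $k\geq 2$, this is type (II). If $k=1$, we replace $v$ by $v+R$ and get type (I). In either kind of chart, the points of $\cE$ near the center and different from it are of type (I). Finiteness follows by compactness.

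If all points are of type (I), then $|d(H\circ\pi)|\ge c\dist(\cdot,\cE)^N\ge c'|\pi|^N$ near $\cE$, which gives \eqref{e:Loj}. At a point of type (II), $d(H\circ\pi)$ is $O(|u|^N)$ along $\{v=0\}$ for every $N$, while $\|(D\pi)^{-1}\|$ and $1/|\pi|$ are bounded by a fixed power of $1/|u|$. So \eqref{e:Loj} fails.
\end{proof}

\subsection{Passing times}

By a \emph{box} with exponents $a\geq1$, $b\geq0$ we mean $Q=(0,\delta]^2$ if $b\ge1$, and $Q=(0,\delta]\times[-\delta,\delta]$ if $b=0$. Every non-empty level set of $u^av^b$ in $Q$ is a compact arc (or a corner) that meets the \emph{diagonal} $\{u=v\}$ exactly once. The following fact is classical, see \cite{Jean,AGV}.

\begin{lemma}\label{l:mellin}
Let $g$ be smooth on $\overline Q$ and vanish near the sides $u=\delta$ and $|v|=\delta$. Let $\tau(h)$ be the density of the image of $g\,du\,dv$ under $h=u^av^b$. Then $\tau$ is smooth on $(0,\infty)$. As $h\to0$ it has an asymptotic expansion in terms $h^r$ and $h^r\log h$, with $r>-1$ ranging over a discrete set. The expansion can be differentiated termwise any number of times.
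\end{lemma}

\begin{proof}
Smoothness holds because $u^av^b$ is a submersion on $Q$. In
\[
\int_0^\infty h^t\tau(h)\,dh=\int_Qu^{at}v^{bt}g\,du\,dv,
\]
integrate by parts repeatedly in $u$, and also in $v$ if $b\geq 1$. This continues the integral meromorphically to $t\in\mathbb C$. The poles have order at most two and lie at the points where $at$ or $bt$ is a negative integer. In vertical strips the function decays faster than any power of $|t|$. Apply Mellin inversion and move the contour to the left. The residues give the expansion, and the rapid decay allows us to differentiate the remainder.
\end{proof}

\section{Special flow representations of flows with tame fixed points}\label{s:rep}

A point mass is trivially weakly mixing, so Theorem A follows from Theorem A$'$ and the next result.

\begin{theorem}\label{t:rep}
Let $(\phi_t)$ be as in Theorem A, and let $\nu$ be an ergodic invariant probability measure not carried by a fixed point or a periodic orbit. Then $((\phi_t),\nu)$ is isomorphic to a special flow over some $(T,\mu)$ under some $f$, where $T,\mu,f$ satisfy the assumptions of Theorem A$'$.
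\end{theorem}

\begin{proof}
A $\nu$-typical point lies in the support of $\nu$, is recurrent, and is neither fixed nor periodic. Through such a point there passes a smooth simple closed transversal $\Gamma$, see \cite[Chapter 4]{PdM}. Multiplying $\omega$ by a constant, we identify $\Gamma$ with $\T$ by integrating $\eta$. Let $f(x)\in(0,\infty]$ be the first return time to $\Gamma$, let $T$ be the return map, and put $\cA=\{f=\infty\}$.

The set $\Gamma\setminus\cA$ is open, and it is dense by recurrence for the area. On it $f$ is smooth, and $T$ is injective and preserves $\eta$, so $T$ is locally a rotation. By continuity of the flow, $f(x)\to\infty$ as $x$ tends to a point of $\cA$. If $\cA$ were empty, the open set $\phi_\R(\Gamma)$ would be compact, hence equal to $\mm$, and there would be no fixed points. So $\cA\ne\emptyset$.

By ergodicity $\nu(\phi_\R(\Gamma))=1$. Hence $((\phi_t),\nu)$ is the special flow under $f$ over an ergodic $T$-invariant probability measure $\mu$ with $f\in L^1(\mu)$. An atom of $\mu$ would give a periodic orbit carrying $\nu$, so $\mu$ is non-atomic. It remains to prove that $\cA$ is finite and that (i) and (ii) hold.

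\step{A cover by boxes.}
A fixed point of type (T3) is a strict local extremum, so it has arbitrarily small invariant open neighborhoods. Remove such neighborhoods, chosen disjoint from $\Gamma$. What remains is a compact invariant set $\mm_0\supset\Gamma$.

Near each $p\in\mm_0$, the function $H-H(p)$ becomes locally $\pm u^av^b$ in smooth coordinates after finitely many blow-ups. For (T1) this is Lemma \ref{l:types}, for (T2) it is Theorem \ref{t:res}, and at a regular point no blow-up is needed. By compactness, $\mm_0$ is covered by a thin collar $\phi_{(-\delta,\delta)}(\Gamma)$ and the projections of finitely many coordinate squares of this kind, whose closures miss $\Gamma$.

Cut each square along $\{u^av^b=0\}$ into boxes. The boxes embed in $\mm$, and their level arcs are trajectory segments. We call the projections of the sets $\{u^av^b=0\}$ the \emph{walls}. An axis that is exceptional or has exponent $\ge2$ projects to fixed points. So the walls consist of fixed points and finitely many connected pieces of trajectories, all disjoint from $\Gamma$.

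Partitions of unity on $\mm$ and on the blow-ups give functions with
\[
\chi_\Gamma+\sum_Q\chi_Q=1\quad\text{on $\mm_0$ outside the walls}.
\]
Here $\chi_\Gamma$ is supported in the collar and depends only on the time coordinate. Each $\chi_Q$ is zero outside the box $Q$, is smooth in $(u,v)$ on $\overline Q$, and vanishes near the outer sides. The time integral of $\chi_Q$ along the level arc $\{u^av^b=h\}$ is the density $\tau_Q(h)$ of the image of $\chi_Q|\omega|$ under $u^av^b$. Since the Jacobian of the projection has constant sign on $Q$, Lemma \ref{l:mellin} applies to $\tau_Q$.

\step{The set $\cA$ is finite.}
The arcs $\gamma_x=\phi_{(0,f(x))}(x)$, $x\in\Gamma$, are pairwise disjoint. So there is a finite non-empty set $\mathcal B\subset\Gamma$ such that, for $x\notin\mathcal B$, the arc $\gamma_x$ avoids the walls and the endpoints of all diagonals. Such an arc crosses the diagonals transversally, once for each passage through a box.

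Let $I$ be a component of $\Gamma\setminus(\cA\cup\mathcal B)$. For $x\in I$ the crossings are finite in number and move continuously with $x$, so their number is constant on $I$. Since holonomy preserves $\eta$, the level at the $l$-th crossing has the form $h_l\pm x$. Therefore
\begin{equation}\label{e:roof}
f(x)=\mathrm{const}+\sum_l\tau_{Q_l}(h_l\pm x),\qquad x\in I .
\end{equation}
Suppose that an endpoint $x_*$ of $I$ lies in $\cA\setminus\mathcal B$. After leaving the collar, $\gamma_{x_*}$ stays in the union of the boxes forever, and each passage takes finite time. So it crosses the diagonals infinitely often. Then the number of crossings is unbounded as $x\to x_*$ in $I$, a contradiction. Thus all components of the open dense set $\Gamma\setminus(\cA\cup\mathcal B)$ have their endpoints in $\mathcal B$. This gives $\cA\subset\mathcal B$.

\step{Conditions (i) and (ii).}
Fix $x_*\in\cA$ and one of its sides, and put $h=|x-x_*|$. Each term of \eqref{e:roof} is either smooth up to $x_*$ or equal to $\tau_{Q_l}(h)$. So $f$ has an expansion as in Lemma \ref{l:mellin}. Since $f\to\infty$, the leading term is a positive multiple of either $|\log h|$, or $h^{-\gamma}|\log h|^m$ with $0<\gamma<1$ and $m\in\{0,1\}$. Near $x_*$ put $W=1$ in the first case and $W=h^{-\gamma}|\log h|^m$ in the second. Termwise differentiation gives $f^{(k)}\asymp Wh^{-k}$ as $h\to0$, for every even $k\ge2$. Any continuous extension $W\ge1$ to $\T\setminus\cA$ now satisfies (i) and (ii).
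\end{proof}

\section{Local symmetries of an IET at many scales}\label{s:scales}

We return to the setting of Section \ref{s:iet}. For $K\geq 1$ define
\[
\cS(x)=\{t\in\R:\ d_n(x)\ge2^{-t}\text{ and }\rho_n(x)\le K2^{-t}\text{ for some }n\ge1\}.
\]
If $t\in\cS(x)$, then some power of $T$ acts on the open ball $B(x,2^{-t})$ as a non-zero translation of size at most $K2^{-t}$. In this section we show that such scales are abundant just below the distance to the singularities.

\begin{theorem}\label{t:scales}
There are $K\geq 1$, $\sigma>0$ and infinitely many $n$ for which the set of $x$ satisfying
\begin{equation}\label{e:density}
\big|\cS(x)\cap[-\log_2d_n(x),\,-\log_2d_n(x)+r]\big|\ge\sigma r\qquad\text{for all }0<r\le2\log_2n
\end{equation}
has $\mu$-measure at least $4/5$.
\end{theorem}

For $i\geq 0$ put $a_i=-\log_2d_{4^i}(x)$ and $b_i=-\log_2\rho_{4^i}(x)$. Both sequences are non-decreasing.

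\subsection{Two lemmas on return distances}

For a singular measure, $b_i$ may have very large jumps. The first lemma shows that there are few of them.

\begin{lemma}\label{l:rank}
There is $C_1\geq 1$ such that $\sum_{0\le i<J}\min(b_{i+1}-b_i,J)\le C_1J$ for all $x$ and all integers $J\ge1$.
\end{lemma}

\begin{proof}
Let $D=\#\cA+1$ and $n=4^J$. Each $\rho_{4^i}(x)$ with $i\le J$ is an integer combination, with coefficients bounded by $n$, of $D$ fixed numbers: $1$ and the rotation angles of $T$. By Cramer's rule, any $D+1$ such numbers $v_0\ge\dots\ge v_D>0$ satisfy a non-trivial integer relation with coefficients bounded by $D!\,n^D$. If $l$ is the first index with a non-zero coefficient, then $l<D$ and $v_l\le D\cdot D!\,n^Dv_{l+1}$.

Hence, for some $C_0=C_0(D)$, the sequence $b_0,\dots,b_J$ does not contain $D+1$ terms whose successive gaps all exceed $C_0J$. It therefore splits into at most $D$ blocks of consecutive terms, on each of which it varies by at most $C_0J$. The sum is at most $DC_0J+DJ$.
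\end{proof}

Define finite sets $E_i\subset\T$ as follows. Let $E_0=\cA_1$, and let $E_{i+1}$ consist of $E_i$, the midpoints of the components of $\T\setminus E_i$, and $\cA_{4^{i+1}}$. By induction, $\#E_i\le4^{i+1}\#\cA$. Let $R_i(x)$ be the component of $\T\setminus E_i$ containing $x$, and put
\[
c_i=-\log_2|R_i(x)|,\qquad e_i=-\log_2\dist(x,E_i).
\]
Then
\begin{equation}\label{e:ce}
c_{i+1}\ge c_i+1,\qquad e_i\ge\max(a_i,c_i).
\end{equation}
The first part of the next lemma is a recurrence estimate in the spirit of \cite{Bos}.

\begin{lemma}\label{l:prob}
For all integers $i\ge0$ and $G\ge1$,
\[
\mu\{e_i>b_{i+G}\}\le8\,\#\cA\cdot4^{-G},\qquad \mu\{\min(e_i,b_i)>c_i+G\}\le2^{2-G}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the part of the first set lying in one half of a component of $\T\setminus E_i$. Suppose that $x$ and $T^mx$ both belong to $Y$, with $0<m\le4^{i+G}$. Let $y$ be the one farther from $E_i$. Then $\rho_{4^{i+G}}(y)\le|T^mx-x|<\dist(y,E_i)$, contradicting $y\in Y$. So $Y$ has $4^{i+G}$ disjoint iterates and $\mu(Y)\le4^{-i-G}$. Summing over the $2\,\#E_i$ halves gives the first bound.

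Now let $R$ be a component of $\T\setminus E_i$ on which $b_i>c_i+G$. Some power of $T$ acts on $R$ as a translation by $\theta$, with $0<|\theta|<2^{-G}|R|$. So sliding an arc inside $R$ by a multiple of $\theta$ does not change its $\mu$-measure. Each of the two end arcs of $R$ of length $2^{-G}|R|$ has at least $2^{G-1}$ disjoint such translates. Thus the two end arcs have total measure at most $2^{2-G}\mu(R)$. They contain $R\cap\{e_i>c_i+G\}$, which gives the second bound.
\end{proof}

\subsection{The proof of Theorem \ref{t:scales}}

\begin{proof}[Proof of Theorem \ref{t:scales}]
Let $G$ and $L$ be large integers. Call an index $i$ \emph{good} for $x$ if
\[
e_i\le b_{i+G},\qquad \min(e_i,b_i)\le c_i+G,\qquad b_{i+G}\le b_i+L,
\]
and \emph{bad} otherwise. For a good index,
\begin{equation}\label{e:good}
a_i\le e_i\le b_i+L,\qquad c_i\le e_i\le c_i+G+L .
\end{equation}
Take $K=2^{L+1}$. Then $\cS(x)$ contains $[a_i,b_i+L+1]$ for every $i$, and so it contains $[e_i,e_i+1]$ for every good $i$. By \eqref{e:ce} and \eqref{e:good}, no point lies in more than $G+L+2$ of these unit intervals.

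\step{Choosing $n$.}
Let $J\ge G+L$ and $\beta_i=\min(b_{i+1}-b_i,4J)$. By Lemma \ref{l:rank}, $\sum_{i<4J}\beta_i\le4C_1J$. If $b_{i+G}>b_i+L$, then $\beta_i+\dots+\beta_{i+G-1}\ge L$, so this happens for at most $4GC_1J/L$ indices $i<3J$. By Lemma \ref{l:prob} we can fix $G$ and then $L$, independently of $J$, so that the expected number of bad indices $i<3J$ is at most $J/20$.

We use the one-sided maximal inequality: if $w_i\ge0$, then the number of $j$ such that $w_j+\dots+w_{j+N-1}\ge\lambda N$ for some $N\ge1$ is at most $\lambda^{-1}\sum w_i$. Apply it to the indicator of the bad indices $i<3J$ with $\lambda=1/2$, and to $(\beta_i)_{i<4J}$ with $\lambda=\Lambda:=40C_1$. The expected number of exceptional $j$ is at most $J/5$. So there is $j\in[J,2J)$ such that, on a set of measure at least $4/5$, the following hold for all $1\le N\le4J/\Lambda$:
\begin{enumerate}
\item[(a)] more than half of the indices in $[j,j+N)$ are good, and in particular $j$ is good;
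\item[(b)] $\beta_j+\dots+\beta_{j+N-1}<\Lambda N\le4J$, and therefore $b_{j+N}\le b_j+\Lambda N$.
\end{enumerate}
Put $n=4^j$. Then $2\log_2n\le8J$, and $n\to\infty$ with $J$.

\step{Checking \eqref{e:density}.}
Let $0<r\le8J$ and $\ell=b_j+L+1-a_j$. Since $j$ is good, $\ell\ge1$, and $[a_j,a_j+\ell]\subset\cS(x)$. If $r\le2\Lambda\ell$, the left side of \eqref{e:density} is at least $\min(r,\ell)\ge r/(2\Lambda)$.

Otherwise take $N=\lfloor r/(2\Lambda)\rfloor$. Then $r/(4\Lambda)\le N\le 4J/\Lambda$ and $\ell+\Lambda N\le r$. By \eqref{e:good} and (b), for every good $i\in[j,j+N)$ the interval $[e_i,e_i+1]$ lies in $[a_j,a_j+r]$. By (a), these intervals cover a set of measure at least $N/(2(G+L+2))$. So \eqref{e:density} holds with $\sigma=1/(8\Lambda(G+L+2))$.
\end{proof}

\section{Proof of Theorem \texorpdfstring{A$'$}{A'}}\label{s:Aprime}

We need a counting version of Schnirelmann's theorem that a set of positive density is an additive basis. It is proved in Appendix \ref{a:sum}.

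\begin{lemma}\label{l:sum}
For every $\sigma\in(0,1)$ there are an even $k\geq 2$ and $c>0$ with the following property. Let $S\subset[0,E]$ be measurable, with $|S\cap[0,r]|\ge\sigma r$ for all $r\in[E/k,E]$. Then $S^k$ occupies a proportion at least $c$ of the simplex $\{r_i\ge0,\ r_1+\dots+r_k=E\}$.
\end{lemma}

Suppose that \eqref{e:eigen} has a solution $\psi$ for some $s\ne0$. Take $K,\sigma$ from Theorem \ref{t:scales}, and $k,c$ from Lemma \ref{l:sum} applied with $\sigma/2$. Put $g=\log_2(16K)$. We will fix a small $\eps>0$ and a large $Q$, and let $n\to\infty$ along the sequence of Theorem \ref{t:scales}. Constants implied by $\asymp$ do not depend on $\eps$, $Q$ or $n$. Set
\[
F=\sum_{-n\le m<n}f\circ T^m,\qquad V=\sum_{-n\le m<n}(Wd^{-k})\circ T^m .
\]

\subsection{Choosing an arc and \texorpdfstring{$k$}{k} scales}

By Lusin's theorem there is a compact set $\mathcal K$ with $\mu(\mathcal K)>1-\eps$, such that $\psi|_{\mathcal K}$ is continuous and \eqref{e:eigen} holds along the orbit of each point of $\mathcal K$. Let $Z$ be the complement of $T^n\mathcal K\cap T^{-n}\mathcal K$. Then $\mu(Z)\le2\eps$, and
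\begin{equation}\label{e:cocycle}
e^{2\pi isF(y)}=\psi(T^ny)/\psi(T^{-n}y)\quad\text{with } T^{\pm n}y\in\mathcal K,\qquad y\notin Z .
\end{equation}
By (i), $W\in L^1(\mu)$ and $Wd^{-k}\ge d^{-2}$. So the ergodic theorem and Lemma \ref{l:nonint} give numbers $M_n\to\infty$ such that, for large $n$, the set $\cG$ of points satisfying \eqref{e:density} and
\begin{equation}\label{e:G}
\sum_{-n\le m<n}W(T^mx)\le n^{3/2},\qquad V(x)\ge nM_n,\qquad d_n(x)\le1/M_n
\end{equation}
has measure at least $1/2$.

\step{The arc.}
Partition $\T\setminus\cA_n$ into the maximal dyadic arcs $P$ with $\dist(P,\cA_n)\ge8|P|$. On such an arc, $8|P|\le d_n\le18|P|$. The concentric arcs $3P$ of triple length overlap at most six times. So we can fix $P$ with
\begin{equation}\label{e:P}
\mu(\cG\cap P)>0,\qquad \mu(Z\cap3P)\le24\eps\,\mu(\cG\cap P).
\end{equation}
Fix $x_0\in\cG\cap P$. Every $y\in3P$ satisfies $|y-x_0|\le d_n(x_0)/4$, so $V(y)\asymp V(x_0)$ by (i). Since $n=o(V(x_0))$, condition (ii) gives
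\begin{equation}\label{e:Fk}
F^{(k)}\asymp V(x_0)\quad\text{on }3P .
\end{equation}

\step{The scales.}
Write $|P|=2^{-a}$ and define $E=Q+\log_2\big(|P|^kV(x_0)\big)$. We have
\[
d_n(x_0)^{-k}\le V(x_0)\le n^{3/2}d_n(x_0)^{-k},
\]
so $Q-5k\le E\le2\log_2n$ for large $n$. For $x\in\cG\cap P$ put $S_x=(\cS(x)-a)\cap[0,E]$. Since $a-5\le-\log_2d_n(x)\le a$, \eqref{e:density} gives
\[
|S_x\cap[0,r]|\ge\sigma r-5\ge\sigma r/2\qquad\text{for }E/k\le r\le E,
\]
provided that $Q$ is large. By Lemma \ref{l:sum}, $S_x^k$ occupies a proportion at least $c$ of the simplex. The tuples for which two of $0,r_1,\dots,r_k$ are within $g$ of each other occupy a proportion $O(1/E)$, which is less than $c/2$ if $Q$ is large.

By Fubini's theorem, after reordering, there are numbers $0=r_0<r_1<\dots<r_k$ with gaps at least $g$ and sum $E$, and a set $\cG'\subset\cG\cap P$, such that
\begin{equation}\label{e:Gprime}
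\mu(\cG')\ge\tfrac c2\,\mu(\cG\cap P),\qquad a+r_1,\dots,a+r_k\in\cS(x)\quad\text{for all }x\in\cG'.
\end{equation}
Put $\lambda_i=2^{-a-r_i}$. Then $\lambda_0=|P|$, $\lambda_{i+1}\le\lambda_i/(16K)$, and
\begin{equation}\label{e:product}
\lambda_1\cdots\lambda_k\,V(x_0)=2^{-Q}.
\end{equation}

\subsection{A cube with all vertices outside \texorpdfstring{$Z$}{Z}}

For $1\le i\le k$, cut $P$ into arcs of length between $\lambda_i/8$ and $\lambda_i/4$. Let $I$ be one of them that contains a point $x'\in\cG'$. Some power of $T$ acts on $B(x',\lambda_i)$ as a translation by $\theta$, with $0<|\theta|\le K\lambda_i$. If $|\theta|\ge\lambda_i/4$, put $u=\theta$. Otherwise let $u$ be a positive multiple of $\theta$ with $\lambda_i/4\le|u|\le\lambda_i/2$. In both cases $\lambda_i/4\le|u|\le K\lambda_i$, and the translation by $u$ is a power of $T$ on the open $\lambda_i/4$-neighborhood of $I$. Set $u_i(x)=u$ for $x\in I\cap\cG'$.

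For $0\le i<k$ we have $\sum_{l>i}|u_l(x)|\le\lambda_i/8$. So for $w\in[0,1]^k$ the point
\[
\Phi_w(x)=x+w_1u_1(x)+\dots+w_ku_k(x),\qquad x\in\cG',
\]
lies in $3P$. Now let $w\in\{0,1\}^k$, and let $I_i(x)$ be the arc of the $i$-th partition containing $x$. Applying the translations from the smallest to the largest, we see that $\Phi_w$ is a power of $T$ on each set where $I_1(x),\dots,I_k(x)$ are constant.

The map $\Phi_w$ has bounded multiplicity. Indeed, if $\Phi_w(x)$ and $I_1(x),\dots,I_{i-1}(x)$ are known, then $x$ is known up to an error $2K\lambda_i$. This leaves at most $34K$ possibilities for $I_i(x)$. Since $\mu$ is invariant, it follows that
\[
\mu\{x\in\cG':\Phi_w(x)\in Z\}\le(34K)^k\mu(Z\cap3P).
\]
Fix $\eps$ with $24\eps\,(68K)^k<c/2$. By \eqref{e:P} and \eqref{e:Gprime}, there is $x\in\cG'$ with $\Phi_w(x)\notin Z$ for all $w\in\{0,1\}^k$.

\step{The contradiction.}
For this $x$, since $k$ is even,
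\[
\Delta_n:=\sum_{w\in\{0,1\}^k}(-1)^{w_1+\dots+w_k}F(\Phi_w(x))
=u_1\cdots u_k\int_{[0,1]^k}F^{(k)}(\Phi_w(x))\,dw .
\]
By \eqref{e:Fk} and \eqref{e:product}, $|\Delta_n|\asymp2^{-Q}$. Fix $Q$ so large that, in addition to the requirements above, $|s\Delta_n|\le1/2$. Then $s\Delta_n$ stays at a positive distance from $\Z$ as $n\to\infty$.

On the other hand, $T^n$ and $T^{-n}$ are rotations on $3P$, and $|P|\to0$ by \eqref{e:G}. By \eqref{e:cocycle} and the uniform continuity of $\psi|_{\mathcal K}$, the values of $e^{2\pi isF}$ at the $2^k$ vertices differ by $o(1)$. Hence $e^{2\pi is\Delta_n}\to1$. This contradiction proves Theorem A$'$, and with it Theorem A. \qed

\section{Proof of Theorem B}\label{s:B}

Eigenvalues come in pairs $\pm s$, so we assume $s>0$. For an integer $k\ge2$ and $\kappa\in\R$, put
\[
N(h)=h^{-1+1/k}|\log h|^{\kappa},\qquad
L_\kappa(\xi)=\begin{cases}\xi^{\kappa+1},&\kappa\ne-1,\\ \log\xi,&\kappa=-1.\end{cases}
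\]
As $h$ decreases to $0$, $N(h)$ eventually increases to infinity.

\begin{definition}
A function $\tau\in C^\infty(0,\infty)$ vanishing on $[1/2,\infty)$ is \emph{$(k,\kappa)$-admissible} if $-h\tau'(h)=\varphi_+(h)+\varphi_0(h)$, where $\varphi_+\ge0$ and $\varphi_0$ are continuous and vanish on $[1/2,\infty)$, and as $h\to0$,
\[
\int_h^{10h}\varphi_+(t)\,\frac{dt}t\asymp N(h),\qquad \varphi_0(h)=o(N(h)),\qquad
(h\partial_h)^r\tau=O\big(N(h)|\log h|^{C_r}\big)
\]
for every $r\ge1$ and some constants $C_r$.
\end{definition}

We first find an admissible function that produces an eigenvalue. We then realize it as a passing time, first in a model sector and then at a saddle with Taylor series $\widehat H$.

\subsection{A roof function with an eigenvalue}

Let $T$ be the rotation of $\T=(-1/2,1/2]$ by the golden mean $\alpha$. Admissible functions are regarded as functions on $\T$ vanishing for $h<0$. The device of moving pieces of a function along orbits is standard, cf.\ \cite{Koch2}.

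\begin{lemma}\label{l:cob}
For all $k,\kappa$ there are a $(k,\kappa)$-admissible $\tau$, a function $\ell\in C^\infty(\T\setminus\{0\})$ and a measurable $G:\T\to\R$ such that:
\begin{enumerate}
\item near $0$, $\ell(h)=-2\log h$ for $h>0$ and $\ell(h)=-\log|h|$ for $h<0$;
\item $\tau+\ell-(G\circ T-G)\in s^{-1}\Z$ Lebesgue almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_0$ be large. Using a dyadic partition of unity, choose $\ell=\sum_{n\ge n_0}\ell_n$ satisfying the first condition, where $\ell_n$ is supported in $\{2^{-n-1}\le|h|\le2^{1-n}\}$ and $\ell_n^{(r)}=O(n2^{rn})$ for each $r$. Since $\alpha$ is of bounded type, there are integers $0<q_n\le C2^n/n^2$ for which the fractional part $\delta_n$ of $q_n\alpha$ lies in $[n^22^{-n},2n^22^{-n}]$.

Choose $N_n\in s^{-1}\Z$ with $N_n\asymp N(\delta_n)$. Let $\theta$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Define
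\[
\tau(h)=\sum_{n\ge n_0}\Big(N_n\theta(2^nh)-N_n\theta\big(2^n(h-\delta_n)\big)-\ell_n(h-\delta_n)\Big).
\]
The $n$-th summand is supported in $[2^{-n},2\delta_n]$, so $\tau$ is smooth on $(0,\infty)$. At each $h$, only boundedly many summands have a non-zero derivative.

Let $\varphi_+$ be the contribution of the middle terms to $-h\tau'$. The $n$-th contribution is non-negative, is supported in $[\delta_n,(1+2n^{-2})\delta_n]$, and has integral $N_n$ with respect to $dh/h$. Since $\delta_n\le4\delta_{n+1}$, every small interval $[h,10h]$ contains one of these supports and meets boundedly many. This gives the condition on $\varphi_+$.

The first terms contribute $O(N_n)$ at $h\asymp2^{-n}$, where $N_n\asymp n^{-2+2/k}N(h)$. The last terms contribute $O(n^3)$ at $h\asymp\delta_n$. So $\varphi_0=o(N)$. Each further application of $h\partial_h$ costs a factor $O(n^2)$. Hence $\tau$ is admissible.

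Put $g_n(h)=\ell_n(h)+N_n\big(\theta(2^nh)-\mathbf 1_{h>0}\big)$. This function is supported in $\{|h|\le2^{1-n}\}$, and
\[
\tau+\ell=\sum_n\big(g_n-g_n\circ T^{-q_n}\big)+\sum_nN_n\mathbf 1_{(0,\delta_n]} .
\]
The last sum takes values in $s^{-1}\Z$. Moreover $g_n-g_n\circ T^{-q_n}=G_n\circ T-G_n$, where $G_n=\sum_{m=1}^{q_n}g_n\circ T^{-m}$. The support of $G_n$ has measure $O(n^{-2})$. By the Borel--Cantelli lemma, $G=\sum_nG_n$ is almost everywhere a finite sum, and it satisfies the second condition.
\end{proof}

\subsection{A sector with prescribed passing time}

Our model is the Hamiltonian $y^k-\eps(x)^{k-1}y$ with the area form $dx\wedge dy$. Let $P(z)=z-z^k$. This function is concave on $[0,1]$, with maximum $P_*=(k-1)k^{-k/(k-1)}$. We use the related parameters
\[
\beta=e^{-\xi},\qquad \eps=(\beta/P_*)^{1/k}.
\]

\begin{lemma}\label{l:abel}
Let $\tau$ be $(k,\kappa)$-admissible. There is a smooth strictly monotone function $x(\xi)\asymp L_\kappa(\xi)$, defined for large $\xi$, with the following properties.
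\begin{enumerate}
\item $1/x'(\xi)$ and each derivative of $x(\xi)$ are bounded in absolute value by a power of $\xi$.
\item Regard $\xi$ and $\eps$ as functions of $x$. For any large $\xi_0$ let
\[
\Omega=\{(x,y):\ \xi(x)\ge\xi_0,\ 0<y<\eps(x)\}.
\]
Then for small $h>0$ the level set $\{y^k-\eps(x)^{k-1}y=-h\}\cap\Omega$ is a single trajectory segment. Its duration is $\tau(h)$ plus a function that is smooth up to $h=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=P(z)/P_*$ with $z$ uniformly distributed on $[0,1]$. Since $P'(0)$ and $P'(1)$ are non-zero, the density $p$ of $Z$ is smooth on $[0,1)$. Substituting $y=\eps z$, we get $h=\beta Z$ and $|dx\,dy|=m(\beta)\,d\beta\,dz$, where
\begin{equation}\label{e:m}
m(\beta)=\eps\,|dx/d\beta| .
\end{equation}
The level set is a single arc because $P$ is concave and $\beta$ is monotone in $x$. Its duration is the density of the image of the area under $h$, namely
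\begin{equation}\label{e:duration}
\int_0^{\beta_0}m(\beta)\,p(h/\beta)\,\frac{d\beta}\beta,\qquad\beta_0=e^{-\xi_0}.
\end{equation}
We will choose $m$, and then define $x$ by \eqref{e:m}.

\step{Inverting the integral transform.}
Let $Y=(Y_1\cdots Y_{k-1})^{1/(k-1)}$, where the $Y_j$ are independent and $Y_j$ has the beta distribution with parameters $\frac jk$ and $\frac j{k-1}-\frac jk$. (Such products appear in \cite{MP} as laws with binomial moments.) Then $0<Y<1$, and the density of $Y$ is bounded below on compact subsets of $(0,1)$. For $t=(k-1)\zeta$ with $\operatorname{Re}t>0$, Euler's beta integral and Gauss's multiplication formula give
\[
\E Z^{t-1}=c_1P_*^{-t}\,\frac{\Gamma(\zeta)\Gamma((k-1)\zeta)}{\Gamma(k\zeta)}
=\frac{c_2}t\prod_{j=1}^{k-1}\frac{\Gamma(\zeta+\frac j{k-1})}{\Gamma(\zeta+\frac jk)}
=\frac{c_3}{t\,\E Y^t},
\]
with positive constants depending only on $k$. Put $\varphi=-h\tau'$ and
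\[
m(\beta)=c_3^{-1}\,\E\,\varphi(\beta/Y),\qquad\beta>0 .
\]
This function is smooth and vanishes for $\beta\ge1/2$. For $\operatorname{Re}t\geq 1$,
\[
\E Z^{t-1}\int_0^\infty\beta^{t-1}m(\beta)\,d\beta=\frac1t\int_0^\infty h^{t-1}\varphi(h)\,dh=\int_0^\infty h^{t-1}\tau(h)\,dh .
\]
By uniqueness of the Mellin transform, the integral in \eqref{e:duration} taken over all $\beta>0$ equals $\tau(h)$. The part over $\beta\ge\beta_0$ is smooth in $h\in[0,\beta_0)$. So \eqref{e:duration} has the required form.

\step{Positivity and growth of $m$.}
Let $\beta\to0$. Since $Y<1$ and $N$ is eventually monotone, $\E\,|\varphi_0(\beta/Y)|=o(N(\beta))$. The event $1/20\le Y\le1/2$ gives $\E\,\varphi_+(\beta/Y)\ge cN(\beta)$. Using $Y<1$ again for the upper bounds, we obtain
\[
m(\beta)\ge cN(\beta),\qquad\int_\beta^{10\beta}m(t)\,\frac{dt}t\le CN(\beta),\qquad
(\beta\partial_\beta)^rm=O\big(N(\beta)|\log\beta|^{C'_r}\big).
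\]
Equation \eqref{e:m} says that $|dx/d\xi|=w(\xi)$, where $w=P_*^{1/k}\beta^{1-1/k}m(\beta)$. By the last display, for $\xi$ beyond some $\xi_1$ we have $w\ge c\xi^\kappa$ and $\int_\xi^{\xi+1}w\le C\xi^\kappa$, and $w$ and its derivatives grow at most polynomially. Define $x=\int_{\xi_1}^\xi w$ if $\kappa\ge-1$, and $x=\int_\xi^\infty w$ if $\kappa<-1$. This function has all the stated properties.
\end{proof}

\subsection{A saddle with prescribed Taylor series}

We work near the origin of $\R^2$, with the area form $dz_1\wedge dz_2$. A \emph{horn} is an open set with coordinates $(u,y)$ in which it equals $\{0<u<u_0,\ |y|<u^M\}$. We require that its points tend to the origin exactly when $u\to0$, and that each derivative of $u$ and $y$ with respect to $z$ be bounded by a power of $1/u$. We may decrease $u_0$ at will.

A function on a horn is \emph{moderate} if it and each of its derivatives in $(u,y)$ are bounded by some power of $1/u$. It is \emph{negligible} if it and all its derivatives are $O(u^r)$ for every $r$. A negligible function supported in $\{|y|\le u^M/2\}$ extends by zero to a smooth flat germ at the origin.

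\begin{lemma}\label{l:horn}
Let $\widehat H$ be as in Theorem B. There are a smooth germ $H_0$ with Taylor series $\widehat H$ and a finite non-empty family of disjoint horns with the following properties.
\begin{enumerate}
\item On each horn $H_0=\pm(y^k+R)$, with $k\ge2$ and $R$ negligible.
\item On each horn $dz_1\wedge dz_2=\pm dx\wedge dy$, where $x$ is moderate and $x\asymp L_\kappa(1/u)$ for some $\kappa\in\R$.
\item The critical points of $H_0$ near the origin, other than the origin itself, lie in the parts $\{|y|<u^M/4\}$ of the horns.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $\widehat H=0$. Let $\varrho>0$ be smooth and homogeneous of degree one on $\R^2\setminus\{0\}$, with $\varrho=|z_1|$ for $|z_2|\le|z_1|$. Put $H_0=(\varrho^2e^{-1/\varrho}z_2)^2$. This germ is flat, and its radial derivative is positive off the axis $z_2=0$. Along each half of this axis take
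\[
u=e^{-1/|z_1|},\qquad y=z_1^2uz_2,\qquad x=1/u .
\]
The three properties hold with $M=k=2$, $\kappa=0$ and $R=0$.

Now let $\widehat H\ne0$, and let $H_0$ be any smooth germ with this Taylor series. By Lemma \ref{l:types} there is a finite non-empty set of points of type (II). Each gives two horns, one for each sign of $u$. Changing the sign if necessary, take $u>0$. Put $y=u^{a/k}v$ and let $M$ be large. The Jacobian of $\pi$ is $\pm u^jg(u,v)$ for some $j\geq 0$ and some smooth $g>0$, so this does define a horn.

On the horn $|v|\le u$, so the flat remainder in (II) is negligible. This is the first property. Where $|v|\ge u^{M-a/k}/4$, the $v$-derivative of that remainder is $o(|v|^{k-1})$ near the center, so there are no critical points there. Charts of type (I) have no critical points off $\cE$. As $\cE$ is compact, the third property follows.

In the coordinates $(u,y)$ the area form is $\pm D(u,y)\,du\wedge dy$, where
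\[
D(u,y)=u^{-\kappa-2}g(u,u^{-a/k}y),\qquad \kappa=a/k-j-2 .
\]
Fix a small $u_1>0$ and take $u_0$ much smaller. If $\kappa\ge-1$, put $x=\int_u^{u_1}D(t,y)\,dt$. If $\kappa<-1$, put
\[
x=\int_0^uD(t,0)\,dt+\int_u^{u_1}\big(D(t,0)-D(t,y)\big)\,dt .
\]
Here the second integral is $O(u^{M-a/k})$, which is much smaller than the first when $M$ is large. In both cases $\partial_ux=\pm D$, the function $x$ is moderate, and $x\asymp L_\kappa(1/u)$.
\end{proof}

\begin{proposition}\label{p:germ}
For each horn of Lemma \ref{l:horn}, choose a $(k,\kappa)$-admissible function and let $\eps(x)$ be given by Lemma \ref{l:abel}. There is a smooth germ $H$ with Taylor series $\widehat H$ and an isolated critical point at the origin, such that
\begin{equation}\label{e:model}
H=\pm\big(y^k-\eps(x)^{k-1}y\big)
\end{equation}
on the part $\{|y|<u^M/3\}$ of each horn. For large $\xi_0$ this part contains, in the coordinates $(x,y)$, the sector $\Omega$ together with its sides $y=0$ and $y=\eps(x)$.
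\end{proposition}

\begin{proof}
On a horn, for small $u$, we have $L_\kappa(\xi(x))\asymp x\asymp L_\kappa(1/u)$. So $\xi(x)$ lies between two positive powers of $1/u$. By the first part of Lemma \ref{l:abel}, $\xi(x)$ is moderate. Hence $\eps(x)=(e^{-\xi(x)}/P_*)^{1/k}$ is negligible.

Let $\chi$ be a smooth function of $y/u^M$, equal to $1$ for $|y|\le u^M/3$ and to $0$ for $|y|\ge u^M/2$. Put $H=H_0$ outside the horns, and
\[
H=\pm\big(y^k-\chi\,\eps(x)^{k-1}y+(1-\chi)R\big)
\]
on each horn. Then $H-H_0$ is a smooth flat germ. Where $|y|\ge u^M/4$, the derivative $\partial_yH$ at fixed $u$ is $\pm ky^{k-1}$ plus a negligible function, so it is non-zero for small $u$. Where $|y|<u^M/3$ we have \eqref{e:model}. Since $\eps'\ne0$, the $x$-derivative of \eqref{e:model} vanishes only at $y=0$, and there the $y$-derivative does not. So the critical point is isolated.

Since $\partial_ux\neq 0$, the pair $(x,y)$ is a coordinate system on the horn, and the level curves of $x$ are graphs over $y$. For large $\xi$, the curve $\{x=x(\xi)\}$ meets $\{y=0\}$, and on it $u$ is small and bounded away from zero. So it extends in both directions up to $|y|=u^M/3$. As $\eps(x)=o(u^M)$, it contains the segment $0\le y\le\eps(x)$.
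\end{proof}

\subsection{Construction of the flow}

Apply Proposition \ref{p:germ} with the admissible functions given by Lemma \ref{l:cob}. Fix one horn, with its sector $\Omega$ and its functions $\tau$ and $\ell$. We may assume that the sign in \eqref{e:model} is $+$; otherwise we work with $-H$ and reverse time at the end. The flow will be determined by a closed $1$-form $\eta$ and an area form $\omega$.

\step{The closed form.}
Start with a linear closed form on the torus, with a closed transversal $\Gamma\cong\T$ whose return map is the rotation by $\alpha$. Change its primitive inside a flow box disjoint from $\Gamma$, so as to create a non-degenerate local maximum and a non-degenerate saddle $p_0$ with a homoclinic loop around the maximum. The return map is unchanged except at the one point that now falls into $p_0$. Call the disc bounded by the loop the \emph{island}. Around a regular point of the loop choose a flow box $\mathcal R_0\cong[0,1]\times[-h_1,h_1]$, in which the primitive is the second coordinate and the island is the upper half.

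We now construct a replacement for $\mathcal R_0$. On the line $\xi(x)=\xi_0$ we have $\partial_yH\ne0$ at $y=0$ and at $y=\eps(x)$. So, if $h_1$ is small, there are short segments $\Sigma_0,\Sigma_1$ of this line through these two points, on which $H$ runs monotonically over $[-h_1,h_1]$. Their ends with $H=-h_1$ are joined by a level arc in $\Omega$. Join their other ends by a simple arc $\gamma$ that begins and ends along $\{H=h_1\}$, stays outside $\overline\Omega$, and goes around the tip of $\Omega$. These four curves bound a quadrilateral $\mathcal R$ containing the origin and $\Omega\cap\{H\ge-h_1\}$.

Modify $H$ near the middle part of $\gamma$ so that $H=h_1$ and $dH\ne0$ along all of $\gamma$. By a generic perturbation supported away from $\overline\Omega\cup\partial\mathcal R$, make all critical points other than the origin non-degenerate. Neighborhoods of $\partial\mathcal R$ and $\partial\mathcal R_0$ are now diffeomorphic by a map that matches the primitives. Cut out $\mathcal R_0$ and glue in $\mathcal R$, and denote the image of the origin by $p$. To obtain any prescribed genus, attach handles near the maximum and extend the primitive over them as a Morse function.

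This gives a closed form $\eta$ on $\mm$ with finitely many zeros, all non-degenerate except $p$. The boundary of the island now consists of a separatrix from $p_0$ to $p$ and one from $p$ to $p_0$. Near $p$, the complement of the island is the sector $\Omega$. The level curves with $-h_1\le H<0$ entering $\mathcal R$ cross it through $\Omega$, so the return map to $\Gamma$ is still the same.

\step{The area form.}
Choose a smooth area form $\omega$ that equals $dz_1\wedge dz_2$ near $p$ and is standard in Morse coordinates near $p_0$. Choose the coordinate $h$ on $\Gamma$ so that $h=0$ is the point that never returns, and the trajectories with small $h>0$ follow the boundary of the island. The return map is the rotation by $\pm\alpha$.

Trajectories with small $h<0$ pass $p_0$ once. Those with small $h>0$ pass $p_0$ twice and cross $\Omega$ at the level $H=-h$. A passage near $p_0$ takes time $-\log|h|$ plus a smooth function. By Lemma \ref{l:abel}, the return time is
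\[
f=\tau+\ell+g,
\]
where $g$ is smooth on $\T\setminus\{0\}$ and extends smoothly to $0$ from each side. Write $g=g_1+g_2$, where $g_2\in C^\infty(\T)$ and $g_1$ is supported in $[0,\delta]$. Using a cutoff, we can take $\delta$ arbitrarily small with $\sup|g_1|$ bounded independently of $\delta$.

We remove $g$ by changing $\omega$ away from the fixed points. If $\eta$ is kept fixed, multiplying $\omega$ by a positive function multiplies the time element by that function. A separatrix joining $p_0$ and $p$ has infinite duration. So along it there is a narrow flow box with coordinates $(t,h)$, long enough to support a bump function $\chi(t)\geq 0$ with $\int\chi\,dt=1$ and $\chi\sup|g_1|<1$. Take $\delta$ smaller than its width. For $h\geq 0$ multiply $\omega$ by $1-g_1(h)\chi(t)$, and extend this factor smoothly and positively into the island. This subtracts $g_1$ from $f$. In the same way, in a collar of $\Gamma$, add $C-g_2$ to $f$, where $C\in s^{-1}\Z$ and $C>\sup g_2$. The return time becomes
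\[
f=\tau+\ell+C .
\]

The closure of $\phi_\R(\Gamma)$ is a quasi-minimal component. On it, with respect to the area, the flow is the special flow under $f$ over the rotation by $\pm\alpha$, so it is ergodic. Coboundaries for $T$ and $T^{-1}$ are the same, so Lemma \ref{l:cob} gives a solution of \eqref{e:eigen} for either sign. Hence $s$ is an eigenvalue, and Theorem B is proved. \qed

\appendix

\section{Proof of Lemma \ref{l:sum}}\label{a:sum}

Let $k\ge2/\sigma$. For $r\in[E/k,E]$, the barycenter of $S\cap[0,r]$ depends continuously on $r$ and lies in $[\sigma r/2,r]$. So it equals $E/k$ for some such $r$. Let $g$ be the uniform probability density on $r^{-1}(S\cap[0,r])\subset[0,1]$. Then $g\le1/\sigma$, and its mean $\bar g$ satisfies $k\bar g=E/r$. Since $\mathbf 1_S(t)\ge\sigma g(t/r)$,
\[
\mathbf 1_S^{*k}(E)\ge\sigma^kr^{k-1}g^{*k}(k\bar g)\ge\sigma^k(E/k)^{k-1}g^{*k}(k\bar g).
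\]
The proportion in the lemma is $(k-1)!\,E^{1-k}\,\mathbf 1_S^{*k}(E)$. It is therefore enough to bound $g^{*k}(k\bar g)$ from below, uniformly in $g$, for one large even $k$.

This is the local limit theorem, and we check its uniformity. Let $\Psi(\xi)=\int e^{i\xi(t-\bar g)}g(t)\,dt$. The variance $v$ of $g$ lies in $[\sigma^2/12,1]$, and
\[
\Psi(\xi)=1-\tfrac12v\xi^2+O(|\xi|^3),\qquad|\Psi(\xi)|\le1-c_\sigma\min(\xi^2,1),\qquad\int|\Psi|^2\le2\pi/\sigma .
\]
To see the middle bound, write $1-|\Psi(\xi)|=\int(1-\cos(\xi t-\vartheta))g(t)\,dt$ for a suitable $\vartheta$. The set of $t\in[0,1]$ for which $\xi t-\vartheta$ is within $\delta\min(|\xi|,1)$ of $2\pi\Z$ has measure $O(\delta)$. For small $\delta=\delta(\sigma)$ it carries at most half of the mass of $g$, which gives the bound.

By Fourier inversion, $g^{*k}(k\bar g)=\frac1{2\pi}\int\Psi^k$. The part $|\xi|\ge1$ is exponentially small in $k$. On $|\xi|\le1$, rescale $\xi$ by $\sqrt k$ and use dominated convergence. We get $\sqrt{2\pi kv}\,g^{*k}(k\bar g)\to1$ as $k\to\infty$, uniformly in $g$. \qed

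\end{document}
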